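# The K-theory of $\mathbb F_1$ by counting cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu, Lorscheid and Santhanam showed that $K_*(\operatorname{Spec}\mathbb F_1[H])\cong\pi_*^s(BH_+)$ for every abelian group $H$, and that the K-theory of $\operatorname{Spec}\mathbb F_1$ is the sphere spectrum as a commutative ring spectrum. We give a short proof from elementary simplicial homotopy theory, without assuming the Barratt–Priddy–Quillen theorem. The key observation is that Quillen's Q-construction has an $n$-fold delooping with the same set of cells, in which each cell of rank $k$ is raised by $nk$ dimensions. Only ranks $0$ and $1$ survive stably.

## 1. Introduction

Let $H$ be an abelian group and $\mathbb F_1[H]=H\cup\{0\}$. Let $\mathcal C=\operatorname{Bun}(\operatorname{Spec}\mathbb F_1[H])$ be the category of bundles defined in [CLS]. Its K-groups are $K_i=\pi_{i+1}BQ\mathcal C$, where $B$ denotes the nerve. Its K-theory spectrum $\mathcal K$ is Waldhausen's symmetric spectrum, with multiplication given by the tensor product. Both constructions are recalled below.

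**Theorem.**

**(a)** $K_i(\operatorname{Spec}\mathbb F_1[H])\cong\pi_i^s(BH_+)$ for all $i\ge0$.

**(b)** $\mathcal K$ is an $E_\infty$ symmetric ring spectrum, and the inclusion of the rank-one object defines a stable equivalence of $E_\infty$ ring spectra
$$u\colon\Sigma^\infty BH_+\longrightarrow\mathcal K$$
with strictly commutative source. In particular, $\mathcal K(\operatorname{Spec}\mathbb F_1)$ is equivalent to the sphere spectrum as a commutative ring spectrum.

**(c)** The map $\pi_{i+1}\mathcal K_1\to\pi_i\mathcal K$ is an isomorphism for $i\ge0$. Thus the homotopy groups of the K-theory space $\Omega|\mathcal K_1|$ form the graded ring $\pi^s_*(BH_+)$.

This contains the main theorem of [CLS], namely Theorem 5.9 together with Corollary 5.13. An appendix, not used in the proof, recovers their construction of the ring spectrum for general $\mathbb F_1$-schemes.

### Previous proofs

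The underlying topological result is the theorem of Barratt, Priddy, Quillen and Segal [BP, Se]. Deitmar [D] applied it to the K-theory of monoids. In [CLS], the proof of (a) is an outline that appeals to Segal's theorem. The multiplicative statement uses the Elmendorf–Mandell machine [EM] and a comparison of products. The comparison of the Q-construction with group completion in this setting is proved in [ELY].

The shortest proofs of the topological result that I know are of two kinds.

- Segal's proof [Se] uses a universal property and the equivalence between connective spectra and grouplike Γ-spaces. See [GGN] for the modern form of this theory.
- Rognes's proof [R] filters the K-theory spectrum by rank and shows that the higher quotients vanish. Recent versions are in [HO, CZ].

Other proofs are in [BE, Sc, J], and multiplicative versions are treated in [GGN, GMMO].

### What is new

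The contribution is the proof. We deloop the category $Q\mathcal C$ itself and list the cells of its deloopings (Lemma 1). I have not found this argument in the literature. It changes the usual steps as follows.

| Step | Usual argument | Here |
|---|---|---|
| Leave the Q-construction | Compare it with $S_\bullet$ or with group completion | Not needed |
| Deloop | Segal's theorem, additivity, or a recognition principle | Only the connected case is needed; it is proved in Lemma 2 |
| Identify the spectrum | Infinite loop space theory, or homotopy orbits in a rank filtration | Cellular approximation |
| Identify the ring | A multiplicative machine and a comparison of products | One explicit ring map |

Several ideas are borrowed. Words with an erasable base letter come from James and from Barratt–Eccles [BE]. The principle that higher ranks are stably invisible appears in [BE, R]. Lemma 2 is a case of Segal's delooping theorem, and we prove it by the loop group method of [W1, Lemma 5.2].

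### Conventions and tools

Spaces are pointed simplicial sets, and homotopy groups are those of their realizations. Put $I=\Delta^1$ and $S^n=I^n/\partial I^n$. Besides cellular approximation and the homotopy sequence of a fibration, we use two textbook facts.

**(T1)** A map of bisimplicial sets that is a weak equivalence in each degree induces a weak equivalence of diagonals [GJ, IV.1].

**(T2)** The quotient map of a free action of a simplicial group is a Kan fibration. Every simplicial set $R$ with one vertex is, functorially, the quotient of a contractible pointed simplicial set $PR$ by a free action of a simplicial group $GR$, its Kan loop group. Both $PR$ and $GR$ are trivial when $R=*$ [M, §§18, 26].

Let $Y$ be a functor from finite pointed sets to spaces with $Y(*)=*$. We extend it to degreewise finite spaces by $Y(X)_p=Y(X_p)_p$. There is a natural map
$$\sigma\colon Y(X)\wedge L\to Y(X\wedge L),\qquad (y,l)\mapsto Y(-\wedge l)(y).$$

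## 2. The cells of the Q-construction

The space $\operatorname{spec}\mathbb F_1[H]$ is a point, and the evaluation map of the associated $\mathbb F_1$-scheme is the identity. So a bundle is just a finitely generated projective pointed $H$-set. A projective object is a retract of a free one, so $H$ acts freely away from its base point, and it is itself free. We may therefore take the objects of $\mathcal C$ to be
$$\langle k\rangle=(H\times\{1,\dots,k\})_+,\qquad k\ge0.$$
An admissible exact sequence includes a union of orbits and then collapses it to the base point.

A morphism $M\to N$ in $\mathcal Q=Q\mathcal C$ consists of subobjects $N'\subset N''\subset N$ and an isomorphism $M\cong N''/N'$. Mark the orbits in $N'$ with $-$ and those outside $N''$ with $+$. A morphism $k\to l$ in $\mathcal Q$ then consists of

- an injection $f\colon\{1,\dots,k\}\to\{1,\dots,l\}$,
- an element of $H$ for each point of the source, and
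- a sign for each point outside the image of $f$.

Composition composes the injections, multiplies the group elements and carries the signs forward.

For a finite pointed set $X$, let $\mathcal Q(X)$ be the following category. Its objects are the words $x_1\cdots x_k$, $k\ge0$, in the alphabet $X\setminus\{*\}$. A morphism $x_1\cdots x_k\to y_1\cdots y_l$ is a morphism $k\to l$ of $\mathcal Q$ with $y_{f(m)}=x_m$ for all $m$.

A pointed map $X\to X'$ acts letter by letter. Letters sent to $*$ are erased, together with their signs and group elements. Matched letters are equal, so they are erased together. Thus $\mathcal Q(X)$ is strictly functorial in $X$, with $\mathcal Q(*)=*$ and $\mathcal Q(S^0)=\mathcal Q$.

Let $\mathcal G(X)\subset\mathcal Q(X)$ be the subgroupoid of isomorphisms, and put $\mathcal G=\mathcal G(S^0)$. Let $\mathcal D$ stand for either $\mathcal Q$ or $\mathcal G$, and let $\mathcal D_{\le1}$ be its full subcategory on the objects $0$ and $1$. We record three properties.

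**(P1)** $B\mathcal Q(X)$ is connected, because the empty word maps to every word.

**(P2)** $\mathcal D(X\vee X')\to\mathcal D(X)\times\mathcal D(X')$ is an equivalence. It is onto on objects by concatenation. It is fully faithful because no morphism matches a letter of $X$ with a letter of $X'$.

**(P3)** $B\mathcal G_{\le1}=BH_+$ and $|B\mathcal Q_{\le1}|\cong\Sigma|BH_+|$. Indeed, the object $1$ has automorphism group $H$, and $\mathcal Q$ has two arrows $\pm\colon0\to1$, both fixed by $H$. Each arrow contributes a cone on $BH$. The two cones share exactly their base and their apex.

The *rank* of a simplex $k_0\to\dots\to k_q$ of $B\mathcal D$ is its last object $k_q$.

**Lemma 1.** *For $n\ge1$, the space $|B\mathcal D(S^n)|$ is a CW complex with one cell of dimension $q+nk$ for each nondegenerate $q$-simplex of rank $k$ in $B\mathcal D$. The cells of rank at most $1$ form a copy of $|B\mathcal D_{\le1}\wedge S^n|$, embedded by $\sigma$. Hence*
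$$\sigma\colon B\mathcal D_{\le1}\wedge S^n\longrightarrow B\mathcal D(S^n)$$
*is an isomorphism on $\pi_j$ for $j\le2n-2$.*

*Proof.* In a chain of words over a given chain in $\mathcal D$, the letters of the last word are arbitrary and determine all the other words. So a $p$-simplex of $B\mathcal D(S^n)$ consists of a $p$-simplex $d$ of $B\mathcal D$, of rank $k$ say, and $p$-simplices $x_1,\dots,x_k$ of $I^n$ not lying in $\partial I^n$.

Write $d=\theta^*c$ uniquely, with $c$ a nondegenerate $q$-simplex and $\theta\colon[p]\to[q]$ surjective. Then $c$ also has rank $k$, and we say that our simplex *belongs to* $c$. The simplices belonging to $c$ correspond bijectively to these tuples $(\theta,x_1,\dots,x_k)$. These tuples are exactly the simplices of
$$\Delta^q\times(I^n)^k$$
that do not lie in its boundary.

This bijection extends to a map $\chi_c\colon\Delta^q\times(I^n)^k\to B\mathcal D(S^n)$. Let $\hat c$ be the chain in $\mathcal D(\{1,\dots,k\}_+)$ over $c$ with last word $12\cdots k$. Regard an arbitrary tuple $x=(x_1,\dots,x_k)$ as a pointed map $\{1,\dots,k\}_+\to S^n_p$, and set
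$$\chi_c(\theta,x)=\theta^*x_*(\hat c).$$
This is simplicial by functoriality.

The simplex $\chi_c(\theta,x)$ belongs to some $c'$ of dimension $q'\le q$ and rank $k'\le k$. On the boundary, either $\theta$ is not surjective, so that $q'<q$, or a letter is erased, so that $k'<k$. In both cases $q'+nk'<q+nk$. Therefore $B\mathcal D(S^n)$ is obtained by attaching the balls $\Delta^q\times I^{nk}$ along their boundaries, in order of dimension.

A simplex of rank $1$ is a non-base simplex of $B\mathcal D_{\le1}$ together with one letter, and rank $0$ gives the base point. This identifies the stated subcomplex. All other cells have dimension at least $2n$, so cellular approximation gives the last assertion. ∎

## 3. The K-groups

**Lemma 2.** *Let $Y$ be a functor from finite pointed sets to connected spaces. Suppose that $Y(*)=*$ and that $Y(X\vee X')\to Y(X)\times Y(X')$ is always a weak equivalence. Then, for every degreewise finite space $A$ and every $j\ge1$, suspension followed by $\sigma$ is an isomorphism*
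$$\pi_jY(A)\longrightarrow\pi_{j+1}Y(A\wedge S^1).$$

*Proof.* For a finite pointed set $X$, replace $Y(X)$ by the complex of singular simplices of $|Y(X)|$ with all vertices at the base point. Since $Y(X)$ is connected, both complexes map to $\operatorname{Sing}|Y(X)|$ by natural weak equivalences. By (T1) we may therefore assume that $Y(X)$ has one vertex.

Put $G(X)=G(Y(X))$ and $P(X)=P(Y(X))$ for finite pointed sets, and extend these functors to spaces by taking diagonals. For every degreewise finite space $X$, the group $G(X)$ acts freely on $P(X)$ with quotient $Y(X)$, and $P(X)$ is contractible by (T1). By (T2), $|G(X)|$ is naturally weakly equivalent to $\Omega|Y(X)|$.

Let $A\subset X$. In each degree we have $X_p=A_p\vee(X/A)_p$. The homomorphism $G(X_p)\to G((X/A)_p)$ is thus split surjective, and so it is a fibration. By hypothesis,
$$\pi_*G(X_p)\cong\pi_*G(A_p)\times\pi_*G((X/A)_p).$$
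Hence the inclusion of $G(A_p)$ into the kernel is a weak equivalence.

Now take diagonals. The homomorphism $G(X)\to G(X/A)$ is again surjective, hence a fibration. By (T1), the inclusion of $G(A)$ into its kernel is again a weak equivalence. So $\pi_j(G(X),G(A))\to\pi_jG(X/A)$ is bijective for $j\ge1$. Equivalently,
$$\pi_{j+1}(Y(X),Y(A))\xrightarrow{\ \cong\ }\pi_{j+1}Y(X/A).\tag{1}$$

Take $X$ to be the cone $A\wedge I$, so that $X/A=A\wedge S^1$. A contraction $X\wedge I\to X$ gives a contraction $Y(X)\wedge I\to Y(X\wedge I)\to Y(X)$. The boundary map therefore identifies the source of (1) with $\pi_jY(A)$. Its inverse sends $[g]$ to $[\sigma\circ(g\wedge I)]$, and (1) sends this class to $[\sigma\circ(g\wedge S^1)]$. ∎

**Proof of (a).** By (P1) and (P2), Lemma 2 applies to $Y=B\mathcal Q(-)$. The inclusions in Lemma 1 are given by $\sigma$, so they commute with suspension. Lemma 2, Lemma 1 and (P3) give, in turn,
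$$\pi_{i+1}B\mathcal Q\;\cong\;\operatorname*{colim}_n\pi_{i+1+n}B\mathcal Q(S^n)\;\cong\;\operatorname*{colim}_n\pi_{i+1+n}(B\mathcal Q_{\le1}\wedge S^n)\;\cong\;\pi_i^s(BH_+).\qquad∎$$

## 4. The ring spectrum

### The definition of $\mathcal K$

We recall the construction from [W2, GH, BM]. With lexicographically ordered bases, the tensor product $\langle k\rangle\otimes\langle l\rangle=\langle kl\rangle$ is strictly associative. It has strict unit $\mathbf 1=\langle1\rangle$ and strictly absorbing zero $0=\langle0\rangle$. What follows works unchanged in any other model of $\mathcal C$ with these properties.

A pair $a\le b$ in $[p]^n$ determines a *box* $(a,b]=\prod_r(a_r,b_r]\subset\{1,\dots,p\}^n$. Let $\mathcal S^n_p$ be the groupoid of functors $M$ from the poset of such pairs, ordered componentwise, to $\mathcal C$ that satisfy the following conditions.

- **(S1)** $M(a,b)=0$ if the box is empty.
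- **(S2)** If a box is cut in two in one coordinate, then $M(\text{lower part})\to M(\text{box})\to M(\text{upper part})$ is admissible exact.
- **(S3)** In each coordinate cube formed by objects $M(0,b)$, the map from the colimit of the nonterminal vertices to the terminal vertex is an admissible monomorphism.

Then $\mathcal K_n$ is the diagonal of $[p]\mapsto B\mathcal S^n_p$, with $\Sigma_n$ permuting the coordinates. The product $\mathcal K_m\wedge\mathcal K_n\to\mathcal K_{m+n}$ is the external tensor product of diagrams.

Record a surjection $[p]\to[1]$ by the first element sent to $1$. This identifies $S^n_p\setminus\{*\}$ with $\{1,\dots,p\}^n$. For $x$ in this set, define
$$L_x(a,b)=\begin{cases}\mathbf 1&\text{if }x\in(a,b],\\0&\text{otherwise,}\end{cases}$$
with identity maps between the nonzero entries. The unit of $\mathcal K$ is $x\mapsto L_x$, and the structure maps are $(M,x)\mapsto M\otimes L_x$.

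The $r$-th space of the Barratt–Eccles operad is the nerve of the groupoid with object set $\Sigma_r$ and one arrow between any two objects. It acts on $\mathcal K$ entry by entry: an object prescribes the order of $r$ tensor factors, and an arrow acts by the symmetry isomorphism. The operad axioms are the coherence of these symmetries. The action respects the structure maps because a symmetry involving $0$ or $\mathbf 1$ is an identity. This is the standard $E_\infty$ structure [BM, §2].

### Diagrams are words

For $n\ge1$, define
$$\Phi\colon\mathcal G(S^n_p)\to\mathcal S^n_p,\qquad\Phi(x_1\cdots x_k)=L_{x_1}\vee\dots\vee L_{x_k}.$$
Precisely, the entry at a box is $\langle m\rangle$, with basis the $m$ letters lying in that box, in their order in the word. A morphism of words permutes the summands and multiplies them by its elements of $H$. Conditions (S1)–(S3) hold for each $L_x$ and are preserved by wedges.

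For $\alpha\colon[p']\to[p]$, the letter $\alpha^*x$ lies in $(a,b]$ exactly when $x$ lies in $(\alpha a,\alpha b]$. Here the base letter lies in no box. So $\Phi$ is strictly simplicial. By construction it carries $\sigma$ to the structure maps of $\mathcal K$.

**Lemma 3.** *$\Phi$ is an equivalence of groupoids in each degree $p$. Hence, by (T1), $B\mathcal G(S^n)\to\mathcal K_n$ is a weak equivalence.*

*Proof.* Write $\mathbf p=(p,\dots,p)$, and write $b[r{:}s]$ for $b$ with its $r$-th coordinate replaced by $s$. Let $M\in\mathcal S^n_p$ and $T=M(0,\mathbf p)$. By (S2), each $M(0,b)$ embeds in $T$, and we regard it as a subset.

For $t\in T\setminus\{*\}$, let $x_r(t)$ be the least $s$ with $t\in M(0,\mathbf p[r{:}s])$. This defines a label $x(t)\in\{1,\dots,p\}^n$, which is constant on $H$-orbits.

Suppose $t\in M(0,b)$ and $s\le b_r$. By (S2), $t$ lies in $M(0,b[r{:}s])$ exactly when it maps to $*$ in $M(0[r{:}s],b)$. The latter object embeds in $M(0[r{:}s],\mathbf p)$, again by (S2). So the condition is equivalent to $x_r(t)\le s$. Lowering the coordinates of $\mathbf p$ one at a time gives
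$$M(0,b)=\{t:x(t)\le b\}\cup\{*\}.$$

Next raise the coordinates of the lower corner from $0$ to $a$, one at a time. By (S2), the $r$-th step collapses exactly the remaining $t$ with $x_r(t)\le a_r$. Thus
$$M(a,b)\cong\{t:x(t)\in(a,b]\}\cup\{*\},$$
and every map in $M$ is induced on quotients by an inclusion $M(0,b)\subset M(0,b')$.

Choosing an ordered basis of $T$ now gives $M\cong\Phi(w)$, where $w$ lists the labels of the basis. The same description shows that isomorphisms $M\to M'$ correspond bijectively to label-preserving isomorphisms $T\to T'$. For $M=\Phi(w)$ and $M'=\Phi(w')$, these are the morphisms $w\to w'$ of $\mathcal G(S^n_p)$. ∎

**Proof of (b).** Since $H$ is abelian, $BH$ is a simplicial abelian group. So $\Sigma^\infty BH_+$ is a strictly commutative symmetric ring spectrum. Define $u_n\colon BH_+\wedge S^n\to\mathcal K_n$ on $p$-simplices by
$$((h_1,\dots,h_p),x)\longmapsto\bigl(L_x\xrightarrow{h_1}L_x\to\cdots\xrightarrow{h_p}L_x\bigr).$$
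These maps are $\Sigma_n$-equivariant and preserve the unit. They preserve products because $L_x\otimes L_y=L_{(x,y)}$ and $h\otimes h'=hh'$.

All symmetry isomorphisms between tensor products of the $L_x$ are identities, since every entry is $0$ or $\mathbf 1$. Thus $u$ is a map of algebras over the Barratt–Eccles operad, which acts on the source through the commutative operad.

For $n\ge1$, the map $u_n$ is the composite
$$B\mathcal G_{\le1}\wedge S^n\xrightarrow{\ \sigma\ }B\mathcal G(S^n)\xrightarrow{\ \Phi\ }\mathcal K_n.$$
By Lemmas 1 and 3, it is an isomorphism on $\pi_j$ for $j\le2n-2$. So $u$ induces isomorphisms on all the groups $\operatorname{colim}_n\pi_{i+n}$. Any such map of symmetric spectra is a stable equivalence [HSS, Theorem 3.1.11]. ∎

**Proof of (c).** For a finite pointed set $X$, put $Y(X)=B\mathcal G(S^1\wedge X)$. This space has one vertex, and $Y$ takes wedges to products up to weak equivalence by (P2) and (T1). By Lemmas 2 and 3, every map in the sequence
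$$\pi_{i+1}\mathcal K_1\to\pi_{i+2}\mathcal K_2\to\cdots$$
is an isomorphism. Waldhausen's product is defined by $\mathcal K_1\wedge\mathcal K_1\to\mathcal K_2$, so the statement about rings follows from (b). ∎

## Appendix. General $\mathbb F_1$-schemes

We check that the definition in Section 4 gives a contravariant functor from all $\mathbb F_1$-schemes to $E_\infty$ symmetric ring spectra. This recovers [CLS, Theorem 5.11], and no novelty is claimed for it.

An $\mathbb F_1$-scheme $\mathcal X$ consists of a monoid scheme $\tilde X$, a scheme $X$, and a map $e\colon\tilde X_{\mathbb Z}\to X$ that is bijective on field-valued points. A bundle consists of a coherent locally projective sheaf $\tilde M$ on $\tilde X$, a vector bundle $M$ on $X$, and an isomorphism $\epsilon\colon\tilde M_{\mathbb Z}\cong e^*M$.

An admissible epimorphism $\tilde N\to\tilde P$ has local sections by projectivity. On stalks it is injective away from its kernel $\tilde M$, so locally it is the projection $\tilde M\vee\tilde P\to\tilde P$. Exact sequences of vector bundles also split locally, so $e^*$ preserves them. A sequence of bundles on $\mathcal X$ is therefore admissible exactly when both components are locally split.

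Write $+$ for $\vee$ or $\oplus$. On each component the following statements hold locally.

- A composite of admissible monomorphisms has the form $M\to M+N\to M+N+P$, and similarly for epimorphisms.
- The pushout of $M\to M+N$ along any map $M\to P$ is $P\to P+N$.
- The pullback of $M\to M+N$ along the projection from $M+N+P$ is $M+P$.
- The tensor product distributes over $+$. In particular, the pushout product of $M\to M+M'$ and $N\to N+N'$ is an inclusion with complement $M'\otimes N'$.

The functors $(-)_{\mathbb Z}$ and $e^*$ preserve $+$ and $\otimes$, and hence preserve these constructions. So the isomorphisms $\epsilon$ extend uniquely to the resulting objects. Thus $\operatorname{Bun}\mathcal X$ is a quasi-exact category and a Waldhausen category, with a biexact tensor product. For the same reason, pullback along a morphism of $\mathbb F_1$-schemes is exact and symmetric monoidal.

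To make the structure strict, work in a universe and replace $\operatorname{Bun}\mathcal X$ by the following equivalent category. Its objects are a symbol $0$ and the finite lists of pairs $(f_r\colon\mathcal X\to\mathcal Y_r,\ M_r\in\operatorname{Bun}\mathcal Y_r)$. A list represents $\bigotimes_rf_r^*M_r$, and morphisms are morphisms of the represented bundles. Concatenation, with $0$ absorbing, is a strictly associative and unital tensor product. Precomposition of the $f_r$ is a strictly functorial pullback. The definition in Section 4 now applies word for word and is natural in $\mathcal X$. ∎
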